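\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\lL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\id}{id}
\newcommand{\CIso}{\mathcal{C}\Iso}

\begin{document}

\title[Symplectizations of lens spaces]{Symplectomorphism groups of symplectized lens spaces, Gromov's coordinates, and loops of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hind, Pinsonnault and Wu that the compactly supported symplectomorphism group of the symplectization of $L(n,1)$ is weakly equivalent to the based loop group of its contact isometries. The only non-elementary input is Gromov's pair of holomorphic foliations of $S^2\times S^2$. The equivalence is a group homomorphism given by a closed formula, and the argument also covers the other lens spaces.
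\end{abstract}

\maketitle

\noindent{\bf MSC classes:} 53D35, 53D05, 57S05

\section{Introduction}

Gromov \cite{Gromov} contracted the group $\Symp_c(\CC^2)$ of compactly supported symplectomorphisms by using holomorphic spheres as coordinate lines. His method was later adapted to other manifolds with a convex end, see for instance \cite{Seidel}, \cite{Evans}. Hind, Pinsonnault and Wu \cite{HPW} treated a case with a concave end as well, the symplectization $sL(n,1)$ of a lens space. Write $\CIso_n=U(2)/\ZZ_n$ for the group of contact isometries of $L(n,1)$, and $\lL$ for based loops. The purpose of this paper is to give a direct proof of their main result, in the following explicit form.

\begin{theorem}\label{main}
For every $n\geq1$, the formula
\begin{equation}\label{formula}
T_A(x,t)=\left(e^{\langle \dot A(t)x,\,A(t)x\rangle}A(t)x,\ t\right),\qquad x\in S^3,\ t\in\RR,
\end{equation}
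defines a homomorphism $T:\lL(\CIso_n)\to\Symp_c(sL(n,1))$ which is a weak homotopy equivalence. In particular, $\Symp_c(sL(n,1))$ has countably many components, and each has the weak homotopy type of $\lL SU(2)$.
\end{theorem}

Here the loop $A$ is lifted to a path in $U(2)$, and $\langle\,,\rangle$ is the Hermitian product. The map $T$ is the natural map of \cite{HPW}, see Remark~\ref{same}.

The proof in \cite{HPW} fills one end of $sL(n,1)$ with a sphere, obtaining the line bundle $\OO(n)$. It rests on Coffey's results \cite{Coffey} on $\Symp_c(\OO(n))$ and on the stabilizer of the zero section. It then analyses the automorphisms of the normal bundle, using the homotopy types of a gauge group and of $\Symp(S^2)$. We use none of these facts, nor the contractibility of $\Symp_c(\CC^2)$. We pass to the universal cover $\CC^2\setminus\{0\}$, fill the concave end with a point, and consider the group $\EE$ of compactly supported equivariant symplectomorphisms which are \emph{linear near the origin}. Taking the linear part makes $\EE$ the total space of a fibration with fiber $\Symp_c(sL(n,1))$ and base a Lie group. To contract $\EE$, we replace Gromov's coordinates by their linear parts near $0$ and near $\infty$ and apply Moser's method once. Both ends are dealt with in a single formula, (\ref{cutoff}).

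Several of the ideas come from earlier work. Contracting a symplectomorphism group through almost complex structures is due to Gromov, see also \cite[Section 9.5]{MS}. Evans \cite{Evans}, following Seidel \cite{Seidel}, ran this argument equivariantly on a cover. Chen \cite[Section 2]{Chen} used equivariant Gromov coordinates, a cut-off at infinity and Moser's method to linearize finite group actions on the ball. The closest result is the equivariant version of Gromov's contractibility theorem proved by Chakravarthy and Pinsonnault \cite[Theorem 3.29]{CP}; our Proposition~\ref{contractible} is a variant of it, which we prove from scratch. The final comparison with the path fibration is taken from \cite{HPW}. So is the link with the orbifold $\CC^2/\ZZ_n$, which is used there in the opposite direction and goes through a space of embedded orbifold balls and a blow-up. What we add is the choice of $\EE$, which together with (\ref{cutoff}) makes those intermediate spaces unnecessary, and the formula (\ref{formula}).

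In the last section we observe that the same proof gives the following.

\begin{theorem}\label{other}
Let $p,q$ be coprime with $q\not\equiv1 \pmod p$. Then $\Symp_c(sL(p,q))$ has weakly contractible components, and its group of components is $\ZZ^2$.
\end{theorem}

\section{The Group $\Symp_c(sL(n,1))$}

On $\CC^2$ let $\langle z,w\rangle=z_1\bar w_1+z_2\bar w_2$, $\lambda=\frac12\operatorname{Im}\langle dz,z\rangle$ and $\om=d\lambda$, and let $i$ denote the standard complex structure. Let $\Gamma\subset U(2)$ be the group of scalar $n$-th roots of unity. Then $L(n,1)=S^3/\Gamma$ carries the contact form $\lambda_n$ induced by $\lambda$, and $(x,t)\mapsto e^{t/2}x$ identifies
\[
sL(n,1)=\big(L(n,1)\times\RR,\ d(e^t\lambda_n)\big)\quad\text{with}\quad \big((\CC^2\setminus\{0\})/\Gamma,\ \om\big).
\]
A \emph{contact isometry} is an isometry of the round metric on $L(n,1)$ preserving $\lambda_n$. It lifts to an element of $O(4)$ preserving $\lambda$, that is, to an element of $U(2)$. As $\Gamma$ is central in $U(2)$, we get $\CIso_n=U(2)/\Gamma$.

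As in \cite{HPW}, the $C^\infty$-topology on $\Symp_c$ is the direct limit over compact supports, so the members of a compact family are supported in one compact set. We fix a smooth radial function $\chi:\CC^2\to[0,1]$ with $\chi=1$ on $\{|z|\leq1\}$ and $\chi=0$ on $\{|z|\geq2\}$.

\subsection{Lifting to $\CC^2$}

Let $G$ be the centralizer of $\Gamma$ in $Sp(4,\RR)$. Since $\Gamma$ is orthogonal, $G$ is closed under transposition. Hence the polar decomposition $g\mapsto g(g^Tg)^{-s/2}$, $0\le s\le1$, retracts $G$ onto $G\cap U(2)=U(2)$. This retraction commutes with multiplication by $\Gamma$. So $G$ is connected and
\begin{equation}\label{polar}
\CIso_n=U(2)/\Gamma\hookrightarrow G/\Gamma\quad\text{is a homotopy equivalence.}
\end{equation}

Let $\EE$ be the group of symplectomorphisms $f$ of $\CC^2$ which commute with $\Gamma$ and satisfy, for some $r>1$ and some $\ell(f)\in G$,
\[
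f=\ell(f)\ \text{ on }\{|z|\leq1/r\},\qquad f=\id\ \text{ on }\{|z|\geq r\}.
\]
We give $\EE$ the direct limit over $r$ of the $C^\infty$-topologies. Thus a compact family in $\EE$ is a $C^\infty$-continuous family admitting a common $r$. Products and inverses of compact families are again compact families.

\begin{lemma}\label{fibration}
The homomorphism $\ell$ induces a Serre fibration
\[
\Symp_c(sL(n,1))\longrightarrow\EE\longrightarrow G/\Gamma.
\]
\end{lemma}

\begin{proof}
An element of $\Symp_c(sL(n,1))$ lifts to the universal cover $\CC^2\setminus\{0\}$. For large $r$, a lift agrees with a deck transformation on each of the connected sets $\{0<|z|\leq 1/r\}$ and $\{|z|\geq r\}$. So exactly one lift $f$ is the identity near infinity, and by uniqueness $\gamma f\gamma^{-1}=f$ for $\gamma\in\Gamma$. Setting $f(0)=0$ gives an element of $\ell^{-1}(\Gamma)$. Conversely, every element of $\ell^{-1}(\Gamma)$ descends. This identifies the fiber.

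For $\xi$ in the Lie algebra of $G$, let $H_\xi$ be the quadratic Hamiltonian of the vector field $z\mapsto\xi z$. It is $\Gamma$-invariant, so the time-one map of $\chi H_\xi$ lies in $\EE$, and it equals $e^\xi$ on $\{|z|\leq e^{-\|\xi\|}\}$. This gives a section of $\EE\to G/\Gamma$ near the identity. A homomorphism to a connected Lie group with such a section is onto and, by translating the section, a Serre fibration.
\end{proof}

\subsection{Contracting $\EE$}

We recall the one result on holomorphic curves that we need.

\begin{theorem}[Gromov {\cite[2.4.A$_1$]{Gromov}}, see also {\cite[Section 9.4]{MS}}]\label{foliation}
Let $\sigma$ be a positive area form on $\CC P^1$, and let $J$ be an almost complex structure on $M=\CC P^1\times\CC P^1$ tamed by $\sigma\oplus\sigma$. Through each point of $M$ there is exactly one $J$-holomorphic sphere in the class $[\CC P^1\times pt]$, and exactly one in the class $[pt\times\CC P^1]$. These spheres are embedded and form two smooth foliations, which depend continuously on $J$ in the $C^\infty$-topology. Each leaf of one foliation meets each leaf of the other exactly once, transversally.
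\end{theorem}

We call these leaves \emph{horizontal} and \emph{vertical} respectively. The dependence on $J$ comes from the implicit function theorem, since all the leaves are Fredholm regular \cite[Lemma 3.3.3]{MS}.

Let $\mathcal J$ be the set of $\Gamma$-invariant, $\om$-compatible almost complex structures on $\CC^2$ which equal $i$ outside a compact set. In a compact family we require this set to be the same for all members.

\begin{lemma}\label{coordinates}
Each $J\in\mathcal J$ determines a diffeomorphism $\Phi_J$ of $\CC^2$, varying continuously in compact families, such that:
\begin{enumerate}
\item[(i)] $\Phi_J$ commutes with $\Gamma$, and $\Phi_{f^*i}=f$ for all $f\in\EE$;
\item[(ii)] $\Phi_J^*\om$ tames $J$;
\item[(iii)] $d\Phi_J(z)\to I$ as $|z|\to\infty$, uniformly in compact families.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R$ such that $J=i$ outside $\{|z_1|\leq R,\ |z_2|\leq R\}$, and extend $J$ to $M\supset\CC^2$ by the product complex structure. If $\sigma$ is the standard area form on the disc of radius $R$, then $\sigma\oplus\sigma$ tames $J$, so Theorem~\ref{foliation} applies. For $R<|a|\leq\infty$ the spheres $\{a\}\times\CC P^1$ and $\CC P^1\times\{a\}$ are $J$-holomorphic, hence are leaves.

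Let $(u_1(z),\infty)$ be the point where the vertical leaf through $z$ meets $\CC P^1\times\{\infty\}$. Let $(\infty,u_2(z))$ be the point where the horizontal leaf through $z$ meets $\{\infty\}\times\CC P^1$. By Theorem~\ref{foliation}, $(u_1,u_2)$ is a diffeomorphism of $M$ depending continuously on $J$. Since $u_j=\infty$ exactly where $z_j=\infty$, it restricts to a diffeomorphism $\Phi_J$ of $\CC^2$.

(i) Each $\gamma\in\Gamma$ extends to a product automorphism of $M$ preserving $J$ and both spheres at infinity. It therefore preserves both foliations, and $u_j(\gamma z)=\gamma u_j(z)$. Each $f\in\EE$ extends to $M$, fixing the spheres at infinity pointwise. It carries the leaves for $f^*i$ to the product leaves, so $\Phi_{f^*i}=f$.

(ii) Split a tangent vector as $v=v_1+v_2$, with $v_1$ tangent to the horizontal leaf and $v_2$ to the vertical leaf. This splitting is $J$-invariant, and $du_1(v_2)=du_2(v_1)=0$. The map $u_1$ is a diffeomorphism on each horizontal leaf. It preserves the complex orientation on $\CC P^1\times\{\infty\}$, hence by continuity on every horizontal leaf. The same holds for $u_2$ on vertical leaves. So for $v\neq0$,
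\[
\Phi_J^*\om(v,Jv)=\sum_{j=1,2}u_j^*(dx\wedge dy)(v_j,Jv_j)>0.
\]

(iii) The function $u_1-z_1$ is smooth on $\CC\times\CC P^1$, and it vanishes where $|z_1|>R$ and where $z_2=\infty$. Using $1/z_2$ as a coordinate near $z_2=\infty$, we see that its first derivatives in the $z_1$-directions are $O(|z_2|^{-1})$ and those in the $z_2$-directions are $O(|z_2|^{-2})$. The constants are uniform in compact families. Thus $du_1-dz_1\to0$ as $|z|\to\infty$, and likewise $du_2-dz_2\to0$.
\end{proof}

\begin{prop}\label{contractible}
The group $\EE$ is weakly contractible.
\end{prop}

\begin{proof}
Given a family $f_b\in\EE$, $b\in S^k$, $k\geq0$, we deform it to the constant family $\id$. Real powers of a positive symmetric symplectic matrix are symplectic, so
\[
J=J_{b,s}=i\,(df_b^{\,T}df_b)^s,\qquad 0\leq s\leq1,
\]
is a compact family in $\mathcal J$. It has $J_{b,0}=i$ and $J_{b,1}=f_b^*i$. Put
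\[
\Phi=\Phi_J-\Phi_J(0),\qquad D=d\Phi(0),
\]
suppressing $(b,s)$ from the notation. If $\Gamma$ is nontrivial then $\Phi_J(0)=0$, so in all cases $\Phi$ commutes with $\Gamma$. By Lemma~\ref{coordinates}(i), $\Phi=\id$ for $s=0$ and $\Phi=f_b$ for $s=1$.

\medskip\noindent\emph{Cutting off.} For $0<\epsilon<1/2$ set
\begin{equation}\label{cutoff}
\Psi(z)=\Phi(z)+\chi(z/\epsilon)\big(Dz-\Phi(z)\big)+\big(1-\chi(\epsilon z)\big)\big(z-\Phi(z)\big).
\end{equation}
This map commutes with $\Gamma$, equals $D$ on $\{|z|\leq\epsilon\}$, and is the identity on $\{|z|\geq2/\epsilon\}$.

The derivative of the second term is $O(\epsilon)$, by Taylor's formula at $0$. The derivative of the third term is bounded by
\[
\sup_{|z|\geq1/\epsilon}\|d\Phi(z)-I\|\ +\ \epsilon\,\sup\|d\chi\|\sup_{|z|\leq2/\epsilon}|\Phi(z)-z|.
\]
This tends to $0$ with $\epsilon$ by Lemma~\ref{coordinates}(iii), which also gives $\Phi(z)-z=o(|z|)$ on integrating along rays. Hence $d\Psi\to d\Phi$ as $\epsilon\to0$, uniformly in $(b,s,z)$.

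Again by (iii), the pairs of matrices $(d\Phi(z),J(z))$, for all $(b,s,z)$, form a compact set once $(I,i)$ is added. Taming is an open condition. So by (ii) we can fix one $\epsilon$ such that $\Psi^*\om$ tames $J$ for all $(b,s)$. We also take $\epsilon$ so small that every $f_b$ is linear on $\{|z|\leq2\epsilon\}$ and is the identity on $\{|z|\geq1/\epsilon\}$. Then $\Psi=\Phi$ for $s=0,1$. Each $\Psi$ is a proper local diffeomorphism of $\CC^2$, hence a diffeomorphism.

\medskip\noindent\emph{Moser's method.} The forms $\om_\tau=(1-\tau)\om+\tau\Psi^*\om$, $0\leq\tau\leq1$, tame $J$ and so are symplectic. Define $Y_\tau$ by
\[
\iota_{Y_\tau}\om_\tau=\lambda-\Psi^*\lambda.
\]
This vector field is $\Gamma$-invariant and vanishes on $\{|z|\geq2/\epsilon\}$. It is linear on $\{|z|\leq\epsilon\}$, because there $\om_\tau$ has constant coefficients and $\lambda-D^*\lambda$ has linear coefficients. Its flow $\psi_\tau$ therefore commutes with $\Gamma$, is the identity on $\{|z|\geq2/\epsilon\}$, and is linear on a ball about $0$ which can be chosen independently of $(b,s,\tau)$. By Cartan's formula $\psi_\tau^*\om_\tau=\om$. Thus $g_{b,s}=\Psi\circ\psi_1$ is a compact family in $\EE$.

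For $s=0$ we have $Y_\tau=0$ and $g_{b,0}=\id$. For $s=1$ we have $\Psi=f_b$ and $\om_\tau=\om$, so $f_b\circ\psi_\tau$ is a homotopy in $\EE$ from $f_b$ to $g_{b,1}$. These two homotopies together contract the family $f_b$.
\end{proof}

\subsection{Loops of contact isometries}

Let $P$ be the group of smooth paths $A:\RR\to\CIso_n$ which are constant for $t\leq0$ and equal to the identity for $t\geq1$. It is contractible, and $A\mapsto A(0)$ is the usual path fibration, with fiber $\lL(\CIso_n)$. We identify $A\in P$ with its lift to $U(2)$ that equals $I$ for $t\geq1$. For $z\neq0$ and $t=\log|z|^2$, put
\[
h_A(z)=\frac{\langle\dot A(t)z,A(t)z\rangle}{i|z|^2},\qquad T_A(z)=e^{ih_A(z)}A(t)z,
\]
and let $T_A(0)=0$. The function $h_A$ is real because $A^{-1}\dot A$ is skew-Hermitian, and it satisfies $h_A(e^{i\theta}z)=h_A(z)$. In the coordinates $(x,t)$, the map $T_A$ is given by (\ref{formula}).

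\begin{lemma}\label{T}
The map $A\mapsto T_A$ is a continuous homomorphism $P\to\EE$, and $\ell(T_A)=A(0)$.
\end{lemma}

\begin{proof}
The map $T_A$ preserves $|z|$ and commutes with $\Gamma$. It equals $A(0)$ for $|z|\leq1$ and the identity for $|z|^2\geq e$, and it depends continuously on $A$. The Leibniz rule gives $h_{AB}(z)=h_A(B(t)z)+h_B(z)$, so $T_AT_B=T_{AB}$. In particular $T_A$ is a diffeomorphism. Finally, for $w=T_A(z)$,
\[
\langle dw,w\rangle=i|z|^2dh_A+i|z|^2h_A\,dt+\langle dz,z\rangle=i\,d(|z|^2h_A)+\langle dz,z\rangle.
\]
Hence $T_A^*\lambda-\lambda=\frac12d(|z|^2h_A)$, and $T_A$ is symplectic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{fibration} and~\ref{T} give a commutative diagram of fibrations
\[
\begin{CD}
\lL(\CIso_n)@>>>P@>>>\CIso_n\\
@V{T}VV@V{T}VV@VVV\\
\Symp_c(sL(n,1))@>>>\EE@>>>G/\Gamma.
\end{CD}
\]
By Proposition~\ref{contractible} both total spaces are weakly contractible. So in each row the connecting map from $\pi_{k+1}$ of the base to $\pi_k$ of the fiber is bijective for all $k\geq0$. By (\ref{polar}), the left vertical map then induces bijections on all $\pi_k$ at the identity. Being a homomorphism, it does so at every base point.

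The components of $\lL(\CIso_n)$ are indexed by $\pi_1(U(2)/\Gamma)$. This group contains $\pi_1(U(2))=\ZZ$ with index $n$, so it is countably infinite. Each component is equivalent to the loop space of the universal cover $SU(2)\times\RR$, and hence to $\lL SU(2)$.
\end{proof}

\begin{remark}\label{same}
The natural map of \cite[Section 2.3]{HPW} sends a loop $A$ to the diffeomorphism $F(z)=A(t)z$, corrected by Moser's method along $\om_\tau=(1-\tau)\om+\tau F^*\om$. Here $F^*\lambda-\lambda=\frac12h_A\,d|z|^2$. Since $h_A$ and $|z|^2$ are constant along the vector field $iz$, we have $\iota_{iz}\om_\tau=\iota_{iz}\om=-\frac12d|z|^2$. So the solution of $\iota_Y\om_\tau=\lambda-F^*\lambda$ is $Y=h_A\cdot iz$, with time-one map $z\mapsto e^{ih_A(z)}z$. Composing with $F$ gives $T_A$, so the two maps agree.
\end{remark}

\section{The Remaining Lens Spaces}

\begin{proof}[Proof of Theorem~\ref{other}]
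Take $\Gamma=\{\operatorname{diag}(\zeta,\zeta^q):\zeta^p=1\}$, so that $sL(p,q)=(\CC^2\setminus\{0\})/\Gamma$. Lemmas~\ref{fibration} and~\ref{coordinates} and Proposition~\ref{contractible} use only that $\Gamma$ is a finite group of diagonal unitary matrices acting freely on $S^3$, and that its centralizer $G$ is connected. A generator of $\Gamma$ now has distinct eigenvalues, so $G$ retracts onto the diagonal torus $G\cap U(2)=\mathbb T^2$. For paths $A$ in $\mathbb T^2$, the map $T_A$ commutes with $\Gamma$. The proof of Theorem~\ref{main} therefore shows that $T:\lL(\mathbb T^2/\Gamma)\to\Symp_c(sL(p,q))$ is a homomorphism and a weak homotopy equivalence. As $\mathbb T^2/\Gamma$ is a $2$-torus, the result follows.
\end{proof}

\end{document}
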